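# One-variable equations in free groups: O(n log n) cosets in near-quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a system of one-variable equations over a free group, of length n and with m occurrences of the variable. We prove that its solution set is a union of O(n log n) cosets of cyclic subgroups, and that these can be computed deterministically in time O(nm log n). The best previous bounds, for a single equation, were O(n²) and O(n²m). We also show that Ω(n^{2/3}) cosets can be necessary.

## 1. Introduction

Let F be a free group. A one-variable equation has the form

$$E(x)=x^{e_1}u_1\cdots x^{e_m}u_m=1,\qquad e_i=\pm1,\quad u_i\in F.$$

Its length is n = m + Σ|u_i|. A *coset* will mean a set α⟨p⟩β ⊂ F. We allow p = 1, so single elements are cosets.

**Previous results.** Lyndon [L] described the solutions by parametric words. The description as a finite union of cosets goes back to Lorents and Appel [A], and was proved completely by Chiswell and Remeslennikov [CR]. Bormotov, Gilman and Myasnikov [BGM] gave the first polynomial algorithm, with running time O(m¹¹ max|u_i|⁹).

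The best bounds known to us are due to Ferens and Jeż [FJ]: **O(n²) cosets, computed in time O(n²m)**. See also the recent account in [UW]. Ferens and Jeż remark that their running time seems hard to improve, because all known descriptions leave Ω(n²) words to be tested.

**New results.** We improve both bounds by a factor n/log n.

**Theorem 1.** *Consider a system of one-variable equations over F, not all trivial in F∗⟨x⟩, of total length n ≥ 2 and with m ≥ 1 occurrences of x. Its solution set is a union of O(n log n) cosets. They can be computed deterministically in time O(nm log n). The implied constants are absolute.*

The worst-case time thus drops from O(n³) to O(n² log n). For bounded m it drops from O(n²) to O(n log n).

**Theorem 2.** *If F is nonabelian, there are equations of arbitrarily large length n whose solution sets require Ω(n^{2/3}) cosets.*

As in [FJ], we use a RAM with O(log n)-bit words. Each output word is given as a product of O(1) powers of factors of one auxiliary string of length O(n).

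**Method.** Every solution causes substantial cancellation in some window of the equation. For a window of size N, the elements that can do this lie in O(1) two-dimensional grids. This is a variant of the pseudo-solution analysis of [BGM], and it is the source of the quadratic bound. We add two steps.

1. Apart from O(N log N) periodic families, only O(N log N) elements of these grids cause such cancellation (§4).
2. Each pair consisting of a window and one of its families requires only O(1) further tests (§5).

The cancellation arguments are in the tradition of Nielsen. Common-prefix queries and the search for nearly vanishing parametric exponents are used as in [FJ]. Sampling positions at dyadic scales is a standard device for finding repetitions in strings.

## 2. Tools

Let T be the Cayley tree of F, with metric d and geodesics [c,c′]. For w ≠ 1, let Ax(w) be the axis of w. A word is *simple* if it is nonempty, cyclically reduced and not a proper power. We use the following standard facts.

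* **(F1)** Three pairwise intersecting subtrees have a common vertex.
* **(F2)** The geodesic [c,wc] passes through the projection of c to Ax(w).
* **(F3)** Two nontrivial elements commute exactly when their axes coincide. Otherwise they freely generate a free group. The axes coincide if they share a segment at least as long as the sum of the translation lengths (Fine–Wilf [FW]).
* **(F4)** If p is simple and w ∉ ⟨p⟩, then Ax(p) ∩ wAx(p) has length less than |p|. No word of length at least |p| occurs in p^∞ together with its inverse.
* **(F5)** Let p,z be noncommuting cyclically reduced words, and let w₁w₂ be a reduced word in the basis p,z. When the reduced forms in F of w₁ and w₂ are multiplied, each loses at most |p|+|z| letters. This is the bounded cancellation lemma [BFH, Lemma 3.1], applied to the rose with petals of lengths |p| and |z|.

**Lemma 3.** *Let (S_i) be a sequence of subtrees in which consecutive members meet, and let K ≥ 2. If S_i meets S_{i′} and i′−i ≥ K, then S_j meets S_{j′} for some i ≤ j < j′ ≤ i′ with K ≤ j′−j ≤ 2K−2.*

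*Proof.* Apply (F1) to S_i, S_{i′} and the union of the intermediate subtrees. It shows that some intermediate subtree meets both S_i and S_{i′}. If i′−i ≥ 2K−1, one of the two resulting shorter index intervals has length at least K. Repeat. ∎

Fix a simple word p. A reduced word is *trimmed* if it is nonempty and neither begins nor ends with p^{±1}. When a word is read as a path in T, each displayed power of p runs along a translate of Ax(p), called its *line*.

**Lemma 4.** *Let w₁,…,w_r be trimmed, and let |k_i| ≥ 5 for 0 < i < r. In the free reduction of*

$$p^{k_0}w_1p^{k_1}\cdots w_rp^{k_r},$$

*fewer than 2|p| letters cancel at each end of each power. For 0 < i < r, the (2|p|+1)-st edge of p^{k_i} separates the line of the first power from the line of the last.*

*Proof.* In p^k w p^{k′}, with w trimmed, each power cancels fewer than |p| letters of w. If w disappears, the powers cancel fewer than |p| further letters, by (F4). Cancellations around different w_i therefore do not interfere. The last assertion follows by letting k₀ and k_r vary. ∎

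### Patterns

A *pattern* is an expression in an integer variable k, of one of the two types

$$\alpha p^k\beta,\qquad\qquad \alpha p^k c\,p^{-k-\ell}\beta\quad(\ell\in\mathbb Z),$$

subject to the following conditions.

* The word p is simple, and the expression is reduced as written for large k.
* The word α does not end with the last letter of p.
* For large k, no displayed power can be extended by an adjacent copy of its base word p or p⁻¹.

In the second type, c ∉ ⟨p⟩. The *size* of a pattern is |α|+|c|+|β|+(|ℓ|+1)|p|, where c = 1 and ℓ = 0 in the first type. A *long value* is a value g, at some k ≥ 1, whose length is at least 100 times the size.

**Lemma 5.** *An element g is a long value of at most one pattern.*

*Proof.* The first power covers the positions from 0.01|g| to 0.49|g|. By Fine–Wilf, this factor determines |p|. Its maximal periodic extension to the left determines α and p. Maximality of the power then determines k.

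The pattern is of the first type exactly when k|p| > 0.9|g|. Otherwise its second power is the unique maximal power of p⁻¹ covering the positions from 0.6|g| to 0.9|g|. This determines the remaining data. ∎

### Computing with words

The auxiliary string contains the coefficients, O(N) further letters for each window of weight N defined below, and the inverses of these words. After linear preprocessing, the longest common prefix of two of its factors can be found in constant time [KSB, BF].

A *fragment* is a reduced factor of w^∞, where w is a factor of this string. Common prefixes of fragments also take constant time. To compare w^∞ with a factor of the string, compare the first |w| letters, and then compare the factor with its own shift by |w|. For two periodic words, it suffices to compare as many letters as the sum of their periods.

A stack therefore reduces a product of r fragments in time O(r). All our candidate solutions are products of O(1) fragments, so each can be tested in time O(m). All integers used are polynomially bounded in n.

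## 3. Blocks and windows

Until §6 we consider one cyclically reduced equation E with m ≥ 1. Extend its indices periodically to ℤ.

Junction i is the word x^{e_i}u_i x^{e_{i+1}}. It is an *A-fold* if it has the form x⁻¹ux, a *B-fold* if it has the form xux⁻¹, and *straight* otherwise. Fold coefficients are nontrivial.

Call junction i *inner* if junctions i−1, i, i+1 are all folds and u_{i−1} commutes with u_{i+1}. Assume that some junction is not inner. The other case is treated in §6.

A *block* is a maximal run of occurrences of x^{±1} joined by inner junctions. Each occurrence is taken together with the coefficient following it. In a block with at least two occurrences, the A-fold coefficients are powers of one element, and so are the B-fold coefficients.

Number the blocks by ℤ. The *window* W_j consists of blocks j,…,j+8 and all junctions adjacent to their occurrences. Its *weight* N is its number of occurrences plus the total length of its coefficients. Thus:

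* a window has O(1) non-inner junctions and O(1) distinct axes of fold coefficients;
* the weights of the windows in one period sum to O(n).

Substitute g ∈ F and read the periodic word as a path in T. Let Q_j be the vertex at the start of block j, and put S_j = [Q_j,Q_{j+1}]. We say that g *collapses in W_j* if

$$S_j\cap S_{j'}\ne\varnothing\quad\text{for some }j'\text{ with }5\le j'-j\le8.\tag{1}$$

If E(g) = 1, the sequence (S_j) is periodic. By Lemma 3, every solution therefore collapses in some window.

**Proposition 6.** *For a window W of weight N, one can compute in time O(N log N) a set G_W of elements and a set P_W of patterns, each of cardinality O(N log N), with the following property. Every element collapsing in W belongs to G_W or is a long value of a pattern in P_W.*

## 4. Proof of Proposition 6

Fix W = W_j.

### 4.1. Reduction to O(1) grids

**Lemma 7.** *In time O(N) one can compute O(1) rays from 1 such that every g collapsing in W has a reduced factorization g = ab⁻¹ with a and b on these rays. Each ray has a label γρ^∞, with ρ simple and |γρ| = O(N).*

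*Proof.* **Step 1: a cancelled occurrence.** Let X_i and C_i be the segments of T traced by g^{e_i} and u_i. Define subtrees as follows.

* If junction i is not inner, put R_i = C_i ∪ X_{i+1} and L_{i+1} = X_i ∪ C_i.
* If it is inner, write C_i = [h,hu_i] and Λ_i = hAx(u_i). Let R_i be the convex hull of Λ_i and h. Let L_{i+1} be the convex hull of Λ_i and hu_i.

We claim that L_i meets R_i for some occurrence i of W. Otherwise, for each i choose an edge f_i of X_i separating them. Call its two sides left and right accordingly.

The left side of f_i is disjoint from the right side of f_{i+1}. At a non-inner junction this follows from f_{i+1} ⊂ R_i and f_i ⊂ L_{i+1}. At an inner junction, both half-trees miss Λ_i, so each projects to one point of Λ_i. They contain hg^{−e_i} and hu_i g^{−e_i} respectively, and the projections of these vertices differ.

The right sides are therefore nested. An edge f_i in block j+2 then separates Q_j,Q_{j+1} from Q_{j′},Q_{j′+1}. This contradicts (1) and proves the claim.

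**Step 2: locating a and b.** By (F1), choose a ∈ L_i ∩ X_i ∩ R_i. Translate the path, and reverse it if necessary, so that X_i = [1,g]. Let u be the preceding coefficient and v the following one. Put b = g⁻¹a, so that g = ab⁻¹ is reduced.

Call a vertex *known* once it is confined to the hull of 1 and O(1) vertices w and lines wAx(w′), depending only on W and with |w|,|w′| = O(N). Such a hull is covered by O(1) rays of the required form. It suffices to make a and b known.

If the left junction is inner, or if a ∈ [1,u⁻¹], then a is known. We also use the following consequence of (F2).

> (∗) If w ≠ 1 and c, wc are prefixes of one reduced word, then the shorter of them lies in the hull of 1 and Ax(w).

At a non-inner fold, the remaining possibility is ua ∈ [1,g]. Then a is known by (∗).

At a straight junction, the remaining possibility is ua ∈ [1,g⁻¹]. Suppose that ua is longer than b. Then a = a₁h and ua = bh⁻¹ are reduced factorizations, with h ≠ 1. Write h = γh₀γ⁻¹ with h₀ cyclically reduced. The words

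$$g=a_1\gamma h_0\gamma^{-1}b^{-1},\qquad u^{-1}=a_1\gamma h_0h_0\gamma^{-1}b^{-1}$$

are reduced. Hence g is a prefix of u⁻¹ followed by a suffix of u⁻¹, which is a factorization of the required kind.

By symmetry, we may now assume both of the following:

* a is known, or ua ∈ [1,b];
* b is known, or v⁻¹b ∈ [1,a].

If one of a,b is known, so is the other. Otherwise put w = v⁻¹u. Then wa ∈ [v⁻¹,1] ∪ [1,a]. For w ≠ 1 this makes a known, either directly or by (∗).

For w = 1, we have reduced factorizations b = b₁h and a = a₁h⁻¹, where b₁ = ua and a₁ = u⁻¹b. If h = 1, then g = u⁻¹. Otherwise u = b₁ha₁⁻¹ is reduced, so b ∈ [1,u] and a ∈ [1,u⁻¹]. ∎

Fix an ordered pair A,B of these rays. Write a_s and b_t for their vertices at distances s and t from 1. It suffices to treat elements g = a_s b_t⁻¹ for each of the O(1) pairs.

### 4.2. Exceptional pairs

Let 𝒰 consist of the coefficients of the non-inner junctions of W and their inverses. Consider the following O(1) points, rays and lines:

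* the point 1;
* the point u and the rays uA, uB, for each u ∈ 𝒰;
* the axes of the fold coefficients of W.

The endpoints of their nearest-point projections to A are the *anchors* of A. Define the anchors of B in the same way. By Fine–Wilf, all anchors are at distance O(N) from 1.

Let δ(s,t) be the minimum of the distances

$$d(a_s,\text{anchors of }A),\qquad d(b_t,\text{anchors of }B),\qquad d(a_s,ub_t)\quad(u\in\mathcal U).$$

This function is 1-Lipschitz in each variable. When δ ≥ 128, the *scale* of (s,t) is the power of two D with 128D ≤ δ < 256D.

A *D-hairpin* is a segment labelled γ⁻¹wγ, where |γ| = 9D, w is cyclically reduced, and 1 ≤ |w| ≤ 2D. The subsegment labelled w is its *core*.

Put a = a_s, b = b_t and g = ab⁻¹. Call (s,t) *exceptional* if one of the following holds, where D is its scale.

* **(E0)** δ < 128.
* **(E1)** A ∩ gB contains a segment of length D with endpoint a.
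* **(E2)** A ∩ gB contains the core of a D-hairpin of A or of gB, and this core contains a.

Being exceptional depends only on δ and on the labels of A and B within distance δ of a and b.

**Lemma 8.** *If a_s b_t⁻¹ collapses in W, then (s,t) is exceptional.*

*Proof.* Suppose that (s,t) is not exceptional, and let j′ be as in (1). Consider any of the four subwords leading from Q_j or Q_{j+1} to Q_{j′} or Q_{j′+1}.

Substitute x = a·b⁻¹ and x⁻¹ = b·a⁻¹. Cut at the dots, and reduce each resulting *piece*. The first piece is a or b. The last is a⁻¹u or b⁻¹u with u ∈ 𝒰. A straight junction gives b⁻¹ua or a⁻¹ub, an A-fold gives a⁻¹ua, and a B-fold gives b⁻¹ub. At each cut an *A-end*, coming from a, meets a *B-end*, coming from b.

The pieces have the following properties, together with their counterparts for B.

> Read from an A-end, a piece follows the ray A from a, in one of the two directions, for δ letters or for its whole length if it is shorter.
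>
> A piece with an A-end and length less than δ comes from an A-fold whose axis contains a.
>
> A fold axis containing a contains the δ-neighbourhood of a in A.

Indeed, a non-fold piece labels a geodesic from a to 1, u or ub, with u ∈ 𝒰. This geodesic has length at least δ, and it can leave A only at an anchor. For a fold with a ∉ Ax(u), the geodesic first travels to Ax(u) by (F2), so it follows A as far as an anchor. If a ∈ Ax(u), the geodesic stays on the axis, and the endpoints of A ∩ Ax(u) are anchors.

Since (E1) fails, fewer than D letters cancel between adjacent pieces.

We will designate some fold pieces as *small*. Every other piece receives a prefix and a suffix, called its *margins*, with a nonempty middle between them. Two successive non-small pieces determine a word σwσ′, where σ,σ′ are their facing margins and w is the product of the intervening small pieces. Call this word *safe* if its reduced form begins with the first letter of σ and ends with the last letter of σ′. We show that all these words are safe.

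**Case I.** *Some A-fold coefficient of W has a maximal root u₀ of translation length at most 25D whose axis contains a, and some B-fold coefficient has such a root v₀ whose axis contains b.*

Put p = a⁻¹u₀a and z = b⁻¹v₀b. These words are cyclically reduced. They do not commute, since (E1) fails.

The small pieces are the A-fold pieces in ⟨p⟩ and the B-fold pieces in ⟨z⟩. Every other piece has length at least δ. For example, the axis of a shorter A-fold piece shares a segment of length 2δ with Ax(p), so that piece is small by (F3). Use margins of length 51D.

For large k, the margin σ is a suffix of r^k and σ′ is a prefix of (r′)^k, where r,r′ ∈ {p^{±1},z^{±1}}. Since an A-end meets a B-end at every cut, r^k w (r′)^k is reduced as a word in p,z.

By (F5), at most 50D letters of r^k cancel against either w or w(r′)^k. So the first edge of the path from σ⁻¹ to 1 separates σ⁻¹ from both w and w(r′)^k. It therefore separates σ⁻¹ from wσ′. The symmetric argument at the other end proves safety.

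**Case II.** *Case I does not apply.*

By symmetry, assume there is no such root v₀. Then all pieces other than A-fold pieces are longer than 25D.

The small pieces are the A-fold pieces of length at most 2D. Use margins of length D for the other A-fold pieces, and of length 12D for all remaining pieces. Two A-fold pieces are never adjacent.

A word σσ′ is safe, because fewer than D letters cancel. It remains to consider σzσ′, where z is small and |σ| = |σ′| = 12D. Here z is cyclically reduced, and both σ⁻¹ and σ′ follow B from b.

If this word is not safe, one margin cancels completely. There are then a factorization z = z₁z₂ and a word γ of length 10D such that

$$\sigma^{-1}\text{ begins with }z_1\gamma,\qquad \sigma'\text{ begins with }z_2^{-1}\gamma.$$

Suppose that σ⁻¹ and σ′ follow opposite directions of B. Then B contains a segment labelled γ⁻¹z₂z₁γ, with b between z₂ and z₁. After translation by b⁻¹, its core lies on Ax(z) within 2D of 1, hence on a⁻¹A. This gives (E2).

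Suppose that they follow the same direction. Then σ⁻¹ = σ′. Since z is cyclically reduced, z₁ or z₂ is empty. So σ′ begins with both γ and z^{±1}γ. Thus γ follows Ax(z), which gives (E1).

Both alternatives are excluded, so the word is safe.

**Conclusion.** Replacing each word σwσ′ by its reduced form produces a reduced word. Hence the middle of every non-small piece lies on the geodesic joining the endpoints.

Consider the junction between blocks j+2 and j+3, and its two neighbouring junctions. Their pieces cannot all be small. In Case I this would make the junction inner, and in Case II small pieces are not adjacent.

So one oriented edge lies on all four geodesics from Q_j,Q_{j+1} to Q_{j′},Q_{j′+1}. It separates S_j from S_{j′}, contradicting (1). ∎

### 4.3. Counting exceptional elements

**Lemma 9.** *Let D ≤ R. On either ray, one can select in time O(R) a set of positions, with O(1) in every interval of length D, that contains an endpoint of every D-hairpin core starting in [0,R].*

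*Proof.* Fix a multiple i of D, and consider the cores [l,r] with i ≤ l < i+D. Let J be the label of the path going backwards from i for 8D steps. This word also occurs forwards at the position

$$q=r+(l-i)\in[i,i+4D].$$

The labels read forwards from i and backwards from q agree for exactly l−i letters, because the core is cyclically reduced. So q determines the core, and all these cores can be found with O(D) common-prefix queries.

Suppose there are at least two. Then the least period π of J is at most 4D. All the occurrences of J just described lie in one maximal π-periodic segment. Let μ be its left endpoint. Let λ, possibly infinite, be the right endpoint of the maximal π-periodic segment containing [i−8D,i].

The two readings above follow the same periodic word for exactly λ−i and q−μ letters. If these numbers differ, the agreement has length equal to the smaller one, so l = λ or r = μ. The numbers are equal for at most one q.

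Thus three positions include an endpoint of every core considered. Repeatedly selecting both endpoints of a core that has no selected endpoint uses at most six positions, all in [i,i+3D]. Do this for every i. ∎

**Lemma 10.** *For R ≥ N, one can list in time O(R log R) a set of O(R log R) elements that contains a_s b_t⁻¹ for every exceptional (s,t) ∈ [0,R]².*

*Proof.* Fix s and Δ ≥ 1. Unless a_s is within Δ of an anchor, the set {t : δ(s,t) ≤ Δ} is a union of O(1) intervals of length O(Δ). These intervals can be computed in constant time by projecting the vertices u⁻¹a_s to B. The same holds with s and t exchanged. In particular, the pairs satisfying (E0) can be listed in time O(R).

Now fix a scale D ≤ R. Call a position *special* if it is a multiple of D or is selected in Lemma 9.

Every vertex a_{s′} = gb_{t′} of A ∩ gB gives a representation g = a_{s′}b_{t′}⁻¹. Under (E1) or (E2), we can choose this vertex within 2D of a, with s′ or t′ special. Then δ(s′,t′) ≤ 260D.

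List all pairs in [0,3R]² that satisfy this inequality and have a special coordinate. There are O(R/D) special positions. Only O(1) of them are within 260D of an anchor, and each of these contributes O(R) pairs. Every other one contributes O(D) pairs. So each scale contributes O(R) pairs, and there are O(log R) scales. ∎

### 4.4. Long exceptional elements

Write the labels of A and B as γρ^∞ and γ′(ρ′)^∞. Put f = γργ⁻¹ and h = γ′ρ′(γ′)⁻¹. Choose M = O(N) bounding |γρ|, |γ′ρ′|, all anchor positions, and the lengths of the elements of 𝒰. Put M′ = 600M.

Let G₀ consist of the list from Lemma 10 for R = 5M′, together with the elements a_s b_M⁻¹ for M ≤ s ≤ 2M. It has O(N log N) elements, each of length O(N).

**Lemma 11.** *If (s,t) is exceptional, then g = a_s b_t⁻¹ has one of the forms*

$$f^kg_0,\qquad g_0h^{-k},\qquad f^kg_0h^{-k}\qquad(g_0\in G_0,\ k\in\mathbb Z).\tag{2}$$

*The third form is needed only if f = uhu⁻¹ for some u ∈ 𝒰.*

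*Proof.* Suppose first that δ ≥ 512M. Then D > 2M and s,t ≥ 128D, so the segments in (E1) and (E2) lie in the periodic parts of the rays. By (F4), (E2) is impossible. By (F3), (E1) gives gAx(h) = Ax(f). Hence gb_M = f^k a_{s′} for some M ≤ s′ ≤ 2M, as required.

Now let δ < 512M. If s,t ≤ 5M′, then g ∈ G₀. By symmetry, assume s > 5M′.

If t ≤ M′, all terms of δ involving a exceed 512M, both at (s,t) and at (s−|ρ|,t). These two pairs have the same δ and the same local labels. So the second pair is exceptional, and it represents f⁻¹g. Iterating gives the first form.

If t > M′, then d(a_s,ub_t) < 512M for some u ∈ 𝒰, and so |s−t| ≤ M′. Whenever such an inequality holds with s,t ≥ 3M′, the periodic parts of A and uB overlap for more than 2M steps in the same direction. By (F3), f = uhu⁻¹. In particular |ρ| = |ρ′|, and d(a_s,ub_t) is unchanged when both coordinates are shifted by |ρ|.

Apply this observation at both (s,t) and (s−|ρ|,t−|ρ|). It shows that the two pairs have the same δ. So the second pair is exceptional, and it represents f⁻¹gh. Iterating gives the third form. ∎

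Split each family in (2) according to the sign of k. Each half has the form αp^kβ or αp^k c p^{−k}β, with k ≥ 0, p simple, and all words of length O(N). If c ∈ ⟨p⟩, the family is constant and we discard it.

In every other case, Lemma 4 shows that the reduced form stabilizes once k|p| exceeds a constant multiple of N. Rotate p to make α as short as possible, absorb adjacent copies of p^{±1} into the powers, and shift k. This produces a pattern of size O(N), using O(1) fragment operations. For a suitable absolute constant C, every element of (2) longer than CN is a long value of one of these patterns.

Let P_W consist of these patterns, and let G_W consist of the lists from Lemma 10 with R = CN, taken over all pairs A,B. By Lemmas 7 and 8, an element g collapsing in W has an exceptional representation with s+t = |g|. If |g| ≤ CN, it belongs to G_W. Otherwise it is a long value of a pattern in P_W. This proves Proposition 6. ∎

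## 5. Solving along a pattern

Fix a pattern Π with period p. Substituting it into a word in x gives an expression

$$w_0p^{\phi_1(k)}w_1\cdots p^{\phi_r(k)}w_r,$$

where the φ_i are nonconstant integer affine functions.

If a coefficient between two powers belongs to ⟨p⟩, *merge* the three factors into one power. If its exponent is constant, absorb it into the neighbouring coefficients. When no merge is possible, *trim* the coefficients by moving maximal powers of p from their ends into the adjacent powers. Call the result a *normal form*. These operations preserve the lines of the surviving powers.

An integer k is *critical* for a power p^φ if |φ(k)| ≤ 4. Each power has at most nine critical integers. By Lemma 4, an expression is trivial for all k exactly when its normal form is the empty word.

A word with m occurrences of x can be normalized in time O(m). Store coefficients as linked lists of fragments, and charge the work of multiplication to the fragments removed. To test membership in ⟨p⟩, scan the coefficient and replace the prefix matching p^{±∞} by a single fragment. This also has constant amortized cost.

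**Lemma 12.** *Each block has a normal form with only O(1) distinct critical integers.*

*Proof.* Assume that the block has at least two occurrences, and absorb p^{−ℓ} into β. Its inner junctions give nonzero powers of two fixed elements y = α⁻¹u₀α and y′ = βv₀β⁻¹. Perform the merges at these junctions first.

If neither y nor y′ lies in ⟨p⟩, there are no merges. For a pattern of the first type, if either lies in ⟨p⟩, all but at most two powers disappear. For the second type, the same happens if both lie in ⟨p⟩. If exactly one does, the merges produce nonzero powers of c⁻¹yc or cy′c⁻¹, which lie outside ⟨p⟩.

So either O(1) powers remain, or the following holds before trimming: every exponent is ±k, and all but O(1) coefficients are nonzero powers of two fixed elements outside ⟨p⟩. It suffices to show that, for fixed z ∉ ⟨p⟩, trimming z^q removes only O(1) different powers of p as q > 0 varies.

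Write z = γz₀γ⁻¹ with z₀ cyclically reduced. By (F3), the common prefix of γz₀^∞ and p^∞ has length λ < |γ|+|z₀|+|p|. The common prefix of z^q and p^∞ also has length λ, unless γz₀^q is a prefix of p^∞.

In that event, q = 1 or q|z₀| < 2|p|. Moreover, fewer than |p| letters of γ⁻¹ can match, by (F4). So for q ≥ 2 the common prefix has length λ or a length in [|γ|, |γ|+3|p|]. This leaves O(1) possible exponents.

The same argument applies to p⁻¹ and to suffixes. A prefix power and a suffix power overlap in fewer than |p| letters, by (F4). Removing one therefore changes the exponent of the other by at most one. ∎

Concatenate these normal forms cyclically. Continue merging distinct adjacent powers, in a fixed order, and assign each merged power to the block of its left constituent. This takes time O(m) and has three possible outcomes.

* **(a)** No power remains. Then E(Π(k)) is conjugate to a constant.
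* **(b)** One power remains, and its coefficient lies in ⟨p⟩. Then at most one k gives a solution, and we can compute it.
* **(c)** Powers remain, and no coefficient lies in ⟨p⟩. We then trim the coefficients and extend periodically.

In outcome (c), call a block *live* if some power is assigned to it. For a live block j, let K_j contain the critical integers of its own normal form and those of the powers finally assigned to it.

The additional merges affect a block only from its two ends. All its surviving powers except the first and last are unchanged. Hence |K_j| = O(1), by Lemma 12.

**Lemma 13.** *Suppose that outcome (c) occurs and g = Π(k) is a solution. Then g collapses in some window W_j such that k ∈ K_i for one of the twelve nearest live blocks i ≤ j or the twelve nearest live blocks i ≥ j.*

*Proof.* Enumerate the live blocks in order as j_r, r ∈ ℤ. Choose vertices z_r ∈ S_{j_r} as follows. If k ∉ K_{j_r}, Lemma 4 shows that S_{j_r} meets the line of every power in that block's own normal form. In this case choose z_r on the line of a surviving power. Otherwise choose z_r arbitrarily. Since E(g) = 1, the choices can be made periodic.

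By Lemma 3, there are r,r′ with 6 ≤ r′−r ≤ 10 and

$$[z_r,z_{r+1}]\cap[z_{r'},z_{r'+1}]\ne\varnothing.\tag{3}$$

The integer k belongs to K_i for one of the at most twelve live blocks i = j_r,…,j_{r′+1}. Otherwise Lemma 4 would give an edge, in a power of block j_{r+2}, that separates z_r,z_{r+1} from z_{r′},z_{r′+1}. This would contradict (3).

Each segment [z_q,z_{q+1}] lies in the union of the S_i with j_q ≤ i ≤ j_{q+1}. So (3) gives two intersecting segments S_i,S_{i′}, with indices in [j_r,j_{r′+1}] and i′−i ≥ 5. By Lemma 3, g collapses in a window W_j with j in this interval. That window has the required property. ∎

**Lemma 14.** *The equation E cannot vanish identically on a pattern of the second type.*

*Proof.* Absorb p^{−ℓ} into β, and rewrite E in the variable y = α⁻¹xβ⁻¹. It becomes v₀y^{q₁}v₁⋯y^{q_r}v_r, where r ≥ 1, all q_i ≠ 0, and v₁,…,v_{r−1} ≠ 1.

Substitute y^q = p^k c^q p^{−k}, and merge across the interior v_i lying in ⟨p⟩. The new coefficients are alternating products of nonzero powers of c and p, beginning and ending with a power of c. They lie outside ⟨p⟩, by (F3). Thus the normal form still contains a power. ∎

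## 6. Proof of Theorem 1

For a single equation, we first construct in time O(nm log n) a set G of elements and a set P of patterns of the first type, both of cardinality O(n log n), such that:

> (†) The equation vanishes identically on every pattern in P. Every solution belongs to G or is a long value of a pattern in P.

**Some junction is not inner.** Put all the sets G_W into G. For every window W_j in one period and every Π ∈ P_{W_j}, carry out the computation of §5.

* In outcome (a), put Π into P if the constant is trivial. By Lemma 14, Π is then of the first type.
* In outcome (b), put the possible solution into G.
* In outcome (c), put Π(k) into G for every k ∈ K_i, where i ranges over the at most 24 live blocks around j specified in Lemma 13.

The window weights sum to O(n), so there are O(n log n) pairs (W_j,Π). Each takes time O(m) and contributes O(1) items.

To verify (†), let g be a solution lying in no G_W. It collapses in some window, so it is a long value of a listed pattern Π. In outcomes (a) and (b) we are done.

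In outcome (c), let W_j be the window given by Lemma 13. Since g collapses there and g ∉ G_{W_j}, it is a long value of a pattern in P_{W_j}. By Lemma 5, that pattern is Π. So the pair (W_j,Π) was processed, and g was put into G.

**Every junction is inner.** Then E is conjugate to a nontrivial word in p and xqx⁻¹, where p,q ≠ 1 are not proper powers. By (F3), a solution g must satisfy gqg⁻¹ = p^{±1}. At most one sign is possible. The set of such g is empty or a coset g₀⟨q⟩, found by linear-time string matching.

Either all elements of this coset are solutions or none are. If all are, convert its two halves into patterns as in §4.4 and put them into P. Put into G the O(n) elements of the coset that are not long values of these patterns. This gives (†).

**Systems.** Cyclically reduce all equations and discard the trivial ones. If a nontrivial constant equation remains, there are no solutions. Otherwise construct G and P for each equation, and output:

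1. every element of any of the sets G that solves the system;
2. the coset α⟨p⟩β for every pattern αp^kβ, in any of the sets P, on which all equations vanish identically.

Each test takes time O(m), by fragment reduction or by computing normal forms. So the total time is O(nm log n), and there are O(n log n) output cosets. They consist of solutions.

Conversely, take a solution of the system that lies in none of the sets G. By (†), for each equation it is a long value of a pattern on which that equation vanishes identically. By Lemma 5, these patterns all coincide. The corresponding coset is therefore output. ∎

## 7. Proof of Theorem 2

We use the balanced commutators familiar from picture-hanging puzzles [D]. Write [y,z] = yzy⁻¹z⁻¹. Let k be a power of two, and let C_k(y₁,…,y_k) be the balanced iterated commutator. It is a nontrivial word of length k², and it becomes trivial when any argument is trivial.

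For distinct free generators a,b, put

$$U(x)=C_k([a^{-1}x,b],\dots,[a^{-k}x,b]),\qquad V(x)=C_k([xb^{-1},a],\dots,[xb^{-k},a]).$$

The equation U(x)V(x) = 1 has length O(k³). For 1 ≤ i,j ≤ k, the word U vanishes on the row aⁱ⟨b⟩, and V vanishes on the column ⟨a⟩bʲ. So all k² grid points aⁱbʲ are solutions.

Each row contains only finitely many solutions. Indeed, at x = aⁱbᵗ with t ∉ {1,…,k}, the arguments of V are the elements aⁱ[b^{t−j},a]a^{−i}. They freely generate a free group, so V(x) ≠ 1, while U(x) = 1. The same argument applies to columns, where the arguments of U at x = aᵗbʲ are [a^{t−i},b].

Suppose a coset α⟨p⟩β of solutions contains three grid points. For two of them, aⁱbʲ and a^{i′}b^{j′}, the exponents of p differ by at least two. Their quotient is therefore a proper power. It is also conjugate to a^{i′−i}b^{j′−j}, which forces i = i′ or j = j′. The coset is then an infinite subset of a row or a column, a contradiction.

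So at least k²/2 = Ω(n^{2/3}) cosets are needed. ∎

We leave open the exact growth between n^{2/3} and n log n, and whether a near-linear algorithm exists for unbounded m.

## References

[A] K. I. Appel, One-variable equations in free groups, *Proc. Amer. Math. Soc.* 19 (1968), 912–918.

[BF] M. Bender and M. Farach-Colton, The LCA problem revisited, *LATIN 2000*.

[BFH] M. Bestvina, M. Feighn and M. Handel, Laminations, trees, and irreducible automorphisms of free groups, *Geom. Funct. Anal.* 7 (1997).

[BGM] D. Bormotov, R. Gilman and A. Myasnikov, Solving one-variable equations in free groups, arXiv:math/0607176.

[CR] I. Chiswell and V. Remeslennikov, Equations in free groups with one variable. I, *J. Group Theory* 3 (2000).

[D] E. Demaine, M. Demaine, Y. Minsky, J. Mitchell, R. Rivest and M. Pătraşcu, Picture-hanging puzzles, *Theory Comput. Syst.* 54 (2014).

[FJ] R. Ferens and A. Jeż, Solving one variable word equations in the free group in cubic time, *STACS 2021*; arXiv:2101.06201.

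[FW] N. Fine and H. Wilf, Uniqueness theorems for periodic functions, *Proc. Amer. Math. Soc.* 16 (1965).

[KSB] J. Kärkkäinen, P. Sanders and S. Burkhardt, Linear work suffix array construction, *J. ACM* 53 (2006).

[L] R. C. Lyndon, Equations in free groups, *Trans. Amer. Math. Soc.* 96 (1960), 445–457.

[UW] A. Ushakov and Y. Wang, One-variable equations over the lamplighter group, arXiv:2601.12112.
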